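\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgc}{\operatorname{sgc}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\DA}{\mathcal{D}_A}
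\newcommand{\DB}{\mathcal{D}_B}
\newcommand{\one}{\mathbf{1}}

\title{Strongly continuous orbit equivalence and \\
outer conjugacy of a single gauge automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto characterized strongly continuous orbit equivalence of irreducible one-sided topological Markov shifts by isomorphisms of Cuntz--Krieger algebras that preserve the diagonals and make the gauge actions cocycle conjugate. We will show that both requirements can be weakened at once. It suffices that the isomorphism preserve the dense Leavitt path algebras and intertwine one gauge automorphism of infinite order up to an inner automorphism. More generally, over any field, two such shifts are strongly continuous orbit equivalent if and only if their Leavitt path algebras are isomorphic by a map that preserves degrees modulo commutators. Examples show that neither the infinite order nor the condition on the dense subalgebras can be omitted, the latter not even for continuously orbit equivalent shifts whose two-sided shifts are conjugate.
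\end{abstract}

\section{Introduction}

Let $A$ be an irreducible square matrix over $\Zp=\{0,1,2,\dots\}$ that is not a permutation matrix. The same is assumed of $B$. The graph of $A$ has vertex set $V_A$, edge set $E_A$, and $A(v,w)$ edges $e$ with source $s(e)=v$ and terminus $t(e)=w$. Its right infinite paths form the one-sided topological Markov shift $(X_A,\sigma_A)$. For a $\{0,1\}$-matrix this is conjugate to the usual vertex shift.

For a field $k$, the Leavitt path algebra $L_k(A)$ is generated by orthogonal idempotents $p_v$ $(v\in V_A)$ with sum $1$ and elements $S_e=p_{s(e)}S_ep_{t(e)}$, $S_e^*=p_{t(e)}S_e^*p_{s(e)}$ $(e\in E_A)$, subject to
\[
S_e^*S_f=\delta_{e,f}\,p_{t(e)},\qquad p_v=\sum_{s(e)=v}S_eS_e^*.
\]
It is graded by $\deg S_e=1$, $\deg S_e^*=-1$. For $z\in k^\times$, the gauge automorphism $\rho^A_z$ is multiplication by $z^n$ on the component $L_k(A)_n$. The Cuntz--Krieger algebra $\OA$ \cite{CK} is the $C^*$-completion of $L_\C(A)$. It carries the gauge action $\rho^A_z$, $z\in\T=\{z\in\C:|z|=1\}$, and contains the maximal abelian subalgebra $\DA=C(X_A)$, called the diagonal.

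A homeomorphism $h:X_A\to X_B$ is a continuous orbit equivalence if
\begin{equation}\label{eq:coe}
\sigma_B^{k_1(x)}(h(\sigma_Ax))=\sigma_B^{l_1(x)}(h(x)),\qquad x\in X_A,
\end{equation}
for some continuous $k_1,l_1:X_A\to\Zp$, and $h^{-1}$ satisfies the analogous condition. It is a strongly continuous orbit equivalence if one can moreover arrange that
\begin{equation}\label{eq:scoe}
l_1-k_1=1+b_1-b_1\circ\sigma_A
\end{equation}
for a continuous $b_1:X_A\to\Z$, and likewise for $h^{-1}$. Matsumoto introduced this relation in \cite{MaJOT}. He showed that it implies conjugacy of the two-sided shifts, and obtained the following characterization.

\begin{theorem}[{\cite[Theorem 6.7]{MaJOT}}]\label{thm:Ma}
The shifts $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are strongly continuous orbit equivalent if and only if there are an isomorphism $\Phi:\OA\to\OB$ with $\Phi(\DA)=\DB$ and a unitary one-cocycle $(u_z)_{z\in\T}$ for $\rho^B$ such that $\Phi\circ\rho^A_z=\Ad(u_z)\circ\rho^B_z\circ\Phi$ for all $z\in\T$.
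\end{theorem}

Eventual conjugacy and two-sided conjugacy were later characterized in a similar way \cite{MaMZ,CR1}, also for Leavitt path algebras \cite{CR2}. These results use both the diagonal and the whole gauge action. Recently Bilich and Dor-On \cite{BD} removed the diagonal in the algebraic setting: for essential matrices, a graded isomorphism or graded Morita equivalence of Leavitt path algebras forces strong shift equivalence. This is the closest earlier result, and it assumes that the whole grading is preserved.

In this paper we treat isomorphisms that are assumed to preserve neither the diagonal nor the grading. For an algebra $L$, let $[L,L]$ be the linear span of its commutators.

\begin{definition}
An isomorphism of $k$-algebras $\Phi:L_k(A)\to L_k(B)$ is \emph{cyclically graded} if
\[
\Phi(L_k(A)_n)\subset L_k(B)_n+[L_k(B),L_k(B)]\qquad\text{for all } n\in\Z.
\]
\end{definition}

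In each nonzero degree the commutator quotient of $L_k(A)$ has a basis of closed paths up to rotation (cf.\ \cite{AC}). The condition is thus a noncommutative way of saying that the lengths of periodic orbits are preserved.

Put $\BF(A)=\Z^{V_A}/\Z^{V_A}(I-A)$, and let $\one_A$ be the row vector $(1,\dots,1)$. A strong shift equivalence from $A$ to $B$ is a sequence of pairs $(C_j,D_j)$, $1\le j\le J$, of matrices over $\Zp$ with
\[
A=C_1D_1,\qquad D_jC_j=C_{j+1}D_{j+1},\qquad D_JC_J=B.
\]
The product $C_1\cdots C_J$ induces an isomorphism $\BF(A)\to\BF(B)$, whose inverse is induced by $D_J\cdots D_1$. We say that the equivalence \emph{preserves the unit class} if $[\one_AC_1\cdots C_J]=[\one_B]$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k$ be any field, and fix one $z\in\T$ that is not a root of unity. The following are equivalent.
\begin{enumerate}
\item $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are strongly continuous orbit equivalent.
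\item There are an isomorphism $\Phi:\OA\to\OB$ with $\Phi(\DA)=\DB$ and a unitary $u\in\OB$ such that $\Phi\circ\rho^A_z=\Ad(u)\circ\rho^B_z\circ\Phi$.
\item There are an isomorphism $\Phi:\OA\to\OB$ with $\Phi(L_\C(A))=L_\C(B)$ and a unitary $u\in\OB$ such that $\Phi\circ\rho^A_z=\Ad(u)\circ\rho^B_z\circ\Phi$.
\item There is a cyclically graded isomorphism $L_k(A)\to L_k(B)$.
\item There is a strong shift equivalence from $A$ to $B$ that preserves the unit class.
\end{enumerate}
If $\zeta\in k^\times$ has infinite order, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{5}
\item There are a $k$-algebra isomorphism $\Phi:L_k(A)\to L_k(B)$ and an invertible $u\in L_k(B)$ such that $\Phi\circ\rho^A_\zeta=\Ad(u)\circ\rho^B_\zeta\circ\Phi$.
\end{enumerate}
\end{theorem}

The main point is that each of (iii), (iv) and (vi) implies (i). No involution is involved in (iv) and (vi). In particular each of these conditions forces the two-sided shifts to be conjugate. For irreducible matrices this extends the theorem of \cite{BD} on graded isomorphisms, with a weaker hypothesis and a stronger conclusion. The relation between (i) and (v) is close to results of Matsumoto \cite{MaDoc}, and we include a direct proof of (v)$\Rightarrow$(i) for completeness.

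The proof has three steps. In Section \ref{sec:bc} we show that \emph{every} isomorphism of these Leavitt path algebras has bounded cancellation, in analogy with Cooper's lemma for free groups \cite{Co}. In Section \ref{sec:cyc} we deduce that a cyclically graded isomorphism comes from a graded bimodule. This is a noncommutative counterpart of Liv\v{s}ic's theorem \cite{Li}. In Section \ref{sec:sse} we adapt the interpolation argument of Bilich and Dor-On so as to keep track of the unit. Theorem \ref{thm:main} is proved in Section \ref{sec:outer}.

One would like to drop the remaining hypotheses in (iii). It is known from \cite{KR} and \cite{BK} that isomorphisms of the $C^*$-algebras can lose information about the two-sided shifts. We will see that the hypothesis on the dense subalgebras is needed even when the two-sided shifts are conjugate.

\begin{theorem}[Section \ref{sec:ex}]\label{thm:sharp}
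\leavevmode
\begin{enumerate}
\item For every root of unity $z\in\T$, there are $A,B$ that satisfy conditions \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:main} but not condition \textup{(i)}.
\item There are primitive matrices $A,B$ such that the two-sided shifts are conjugate, the one-sided shifts are continuously orbit equivalent, and the gauge actions on $\OA$ and $\OB$ are cocycle conjugate, while the one-sided shifts are not strongly continuous orbit equivalent.
\end{enumerate}
\end{theorem}

We close the introduction with notation and standard facts, for which see \cite{AAS}. Vertices count as paths of length $0$. A \emph{return loop} at $v$ is a closed path at $v$ of positive length that meets $v$ only at its ends. The closed paths at $v$ form the free monoid on the return loops, and there are at least two return loops at each vertex. For a path $\alpha=e_1\cdots e_n$ we write $|\alpha|=n$, $S_\alpha=S_{e_1}\cdots S_{e_n}$ and $S_\alpha^*=S_{e_n}^*\cdots S_{e_1}^*$.

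The algebra $L=L_k(B)$ is simple and is spanned by the monomials $S_\alpha S_\beta^*$. The $S_\alpha$ form a basis of a subalgebra $P$, and the $S^*_\alpha$ form a basis of a subalgebra $P^*$. Put $P_{\le r}=\spn\{S_\alpha:|\alpha|\le r\}$. A product of subspaces means the span of the products. We have $\sum_{|\alpha|=n}S_\alpha S_\alpha^*=1$, and for each $y\in L$,
\begin{equation}\label{eq:long}
yS_\alpha\in P\quad\text{and}\quad S_\alpha^*y\in P^*\qquad\text{for all sufficiently long }\alpha.
\end{equation}
The $k$-linear anti-automorphism that fixes each $p_v$ and exchanges $S_e$ with $S_e^*$ is written $y\mapsto y^\top$. The algebra $L$ acts faithfully on the vector space $kX_B$ with basis $(\delta_x)_{x\in X_B}$: a monomial $S_\alpha S_\beta^*$ sends $\delta_{\beta x}$ to $\delta_{\alpha x}$ and kills the other basis vectors. Finally, $K_0(L)\cong\BF(B)$, with $[p_v]$ corresponding to the class of the unit vector $\mathbf{e}_v$ \cite{AMP}.

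\section{Bounded cancellation}\label{sec:bc}

In this section $\Phi:L_k(A)\to L=L_k(B)$ is an arbitrary isomorphism of $k$-algebras. The letters $\mu,\nu$ denote paths for $A$, and we put
\[
q_v=\Phi(p_v),\quad T_\mu=\Phi(S_\mu),\quad T_\mu^\dagger=\Phi(S_\mu^*),\quad Q^\dagger=\spn\{T_\mu^\dagger\},\quad L'_n=\Phi(L_k(A)_n).
\]
We will also use the isomorphism $\Phi^\top(y)=\Phi(y^\top)^\top$.

Fix a return loop $c$ at a vertex $v_0\in V_B$. Let $\mathcal{M}\subset kX_B$ be the submodule spanned by the vectors $\delta_{\alpha c^\infty}$, and put $\Omega=\delta_{c^\infty}$. This is one of Chen's modules \cite{Ch}. The next lemma is closely related to the description of finitely presented modules of finite length by Ara and Brustenga \cite{AB}. Its proof uses Lewin's Schreier technique \cite{Le}.

\begin{lemma}\label{lem:locfin}
Every vector of $\mathcal{M}$ lies in a finite-dimensional $Q^\dagger$-invariant subspace.
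\end{lemma}

\begin{proof}
The module $\mathcal{M}$ is simple, because a suitable $S_\alpha^*$ sends any given nonzero vector to a nonzero multiple of $\Omega$. Put $y=1-S_c$. Modulo $Ly$ we have $a\equiv aS_c^n$ for all $a\in L$. By \eqref{eq:long}, the quotient $L/Ly$ is therefore spanned by the $S_\alpha$ such that $t(\alpha)=v_0$ and $\alpha$ does not end with $c$. The corresponding points $\alpha c^\infty$ are distinct. Hence $Ly$ is the annihilator of $\Omega$.

Choose $n$ such that $T_\mu^\dagger y\in Q^\dagger$ whenever $|\mu|=n$. These elements generate a left ideal $\mathcal{J}$ of $Q^\dagger$, and $L\mathcal{J}=Ly$.

Order the paths for $A$ by length and then lexicographically. Each nonzero element of $Q^\dagger$ then has a leading path. Choose nonzero generators $a_1,\dots,a_m$ of $\mathcal{J}$ such that, for each $i$, all paths occurring in $a_i$ have the same terminus. Let $\mu_i$ be the leading path of $a_i$. Since $T_\nu^\dagger T_\mu^\dagger=T_{\mu\nu}^\dagger$, the element $T_\nu^\dagger a_i$ has leading path $\mu_i\nu$ if $s(\nu)=t(\mu_i)$, and is zero otherwise.

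If $\mu_j=\mu_i\nu$ with $i\ne j$, subtract a multiple of $T_\nu^\dagger a_i$ from $a_j$ to lower its leading path, and discard $a_j$ if it becomes zero. This process terminates, so we may assume that no $\mu_i$ is a prefix of another. The nonzero elements $T_\nu^\dagger a_i$ now span $\mathcal{J}$ and have distinct leading paths. Thus the leading paths of the nonzero elements of $\mathcal{J}$ are exactly the paths having some $\mu_i$ as a prefix. The remaining paths span $Q^\dagger/\mathcal{J}$.

Suppose that infinitely many paths remain, and take one of them, $\mu$, longer than every $\mu_i$. No extension of $\mu$ has a prefix $\mu_i$, so $Q^\dagger T_\mu^\dagger\cap\mathcal{J}=0$. If $a\in LT_\mu^\dagger\cap L\mathcal{J}$, then $T_\nu^\dagger a\in Q^\dagger T_\mu^\dagger\cap\mathcal{J}=0$ for all long $\nu$, and hence $a=0$. So $LT_\mu^\dagger$ embeds in the simple module $\mathcal{M}\cong L/L\mathcal{J}$. This is impossible, since
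\[
LT_\mu^\dagger=\bigoplus_{|\nu|=j,\ s(\nu)=t(\mu)}LT_{\mu\nu}^\dagger
\]
has at least two nonzero summands for large $j$.

Hence $Q^\dagger/\mathcal{J}$ is finite-dimensional, and so is $Q^\dagger\Omega$. The subspaces $\sum_{|\mu|\le j}T_\mu Q^\dagger\Omega$ are finite-dimensional and $Q^\dagger$-invariant, and their union is $L\Omega=\mathcal{M}$.
\end{proof}

\begin{theorem}\label{thm:bc}
There is $r\in\Zp$ such that, for every path $\mu$,
\[
T_\mu^\dagger\in P_{\le r}P^*,\qquad\text{and}\qquad T_\mu S_\beta\in P\ \text{ whenever }|\beta|\ge r.
\]
\end{theorem}

\begin{proof}
Take a return loop $c'\ne c$ at $v_0$. For each $w\in V_B$, choose a point $x_w=\gamma c'c^\infty$ starting at $w$. It is not periodic, so the points $\alpha x_w$ with $t(\alpha)=w$ are distinct. The $L$-linear map
\[
\iota:L\to\mathcal{M}^{V_B},\qquad \iota(a)=(a\delta_{x_w})_{w\in V_B},
\]
is therefore injective on $P$.

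Let $g$ range over the finitely many generators $q_v,T_e^\dagger$ of $Q^\dagger$. Choose $r_0$ such that $gS_\alpha\in P$ for $|\alpha|\ge r_0$. Then choose $r_1\ge r_0$ such that $gS_\alpha\in P_{\le r_1}P^*$ for $|\alpha|<r_0$. By Lemma \ref{lem:locfin}, there is a finite-dimensional $Q^\dagger$-invariant subspace $\mathcal{N}\subset\mathcal{M}^{V_B}$ containing $\iota(P_{\le r_1})$. Put
\[
W=\{p\in P:\iota(p)\in\mathcal{N}\}.
\]
This space is finite-dimensional and contains $P_{\le r_1}$.

Write $p\in W$ as $p'+p''$, where $p'$ involves the paths of length less than $r_0$ and $p''$ the others. Then $p'\in W$, so $p''\in W$. We have $gp''\in P$ and $\iota(gp'')=g\iota(p'')\in\mathcal{N}$, whence $gp''\in W$. Also $gp'\in P_{\le r_1}P^*\subset WP^*$. It follows that $WP^*$ is invariant under left multiplication by $Q^\dagger$. It contains $1$, so $Q^\dagger\subset WP^*\subset P_{\le r}P^*$ for some $r$.

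Applying this to $\Phi^\top$ and enlarging $r$, we get $T_\mu^\top\in P_{\le r}P^*$. Thus $T_\mu$ is a linear combination of monomials $S_\alpha S_\gamma^*$ with $|\gamma|\le r$, which gives the second assertion.
\end{proof}

The following consequence will allow the unitary in Theorem \ref{thm:main}\,(iii) to be an arbitrary element of $\OB$.

\begin{corollary}\label{cor:normalizer}
Let $L=L_\C(B)$. If $u\in\OB$ is a unitary with $uLu^*=L$, then $u\in L$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:bc} to the automorphism $\theta=\Ad(u)|_L$. We obtain $r$ with $\theta(P^*)\subset P_{\le r}P^*$. Put $Z=P+P_{\le r}P^*$. For $y\in L$ and long $\alpha$,
\[
\theta(S_\alpha^*)\,y\,S_\alpha=\theta\bigl(S_\alpha^*\theta^{-1}(y)\bigr)S_\alpha\in P_{\le r}P^*S_\alpha\subset Z.
\]
On the other hand, $\theta(S_\alpha^*)uS_\alpha=up_{t(\alpha)}$. The distance from $up_w$ to $Z$ is therefore at most $\|u-y\|$ for every vertex $w$ and every $y\in L$. So $u$ lies in the closure of $Z$.

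The space $Z$ is graded, its components are finite-dimensional, and those of degree greater than $r$ lie in $P$. Hence the Fourier coefficients $u_n$ of $u$ for the gauge action lie in $L$, and $u_n\in P$ for $n>r$.

Fix a vertex $w$ and two distinct paths $\alpha,\beta$ of equal length starting at $w$. Put $a=S_\alpha S_\alpha^*$. From $ua=\theta(a)u$ we get $u_na=\sum_j\theta(a)_ju_{n-j}$, where $\theta(a)_j$ are the finitely many homogeneous components of $\theta(a)$. By \eqref{eq:long}, $u_na\in Pp_w$ for large $n$. Right multiplication by $S_\beta$ is injective on $Pp_w$, and $aS_\beta=0$. So $u_na=0$, and then $u_nS_\alpha=0$. Right multiplication by $S_\alpha$ is also injective on $Pp_w$, so $u_np_w=0$.

Thus $u_n=0$ for large $n$. The same argument for $u^*$ gives $u_{-n}=0$ for large $n$. Hence $u$ is a finite sum of elements of $L$.
\end{proof}

\section{Cyclically graded isomorphisms}\label{sec:cyc}

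We keep the notation of the preceding section and now assume that $\Phi$ is cyclically graded. Then so is $\Phi^\top$. We first recall the traces attached to closed paths.

\begin{lemma}\label{lem:trace}
Let $\xi$ be a closed path for $B$ of positive length. There is a linear functional $\tau_\xi$ on $L$ that vanishes on $[L,L]$ and on $L_n$ for $n\ne|\xi|$, and has the following property. For a closed path $\eta$ of length $|\xi|$, the value $\tau_\xi(S_\eta)$ is $1$ if $\eta$ is a rotation of $\xi$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $Y\subset X_B$ be the set of points of the form $\alpha\xi^\infty$. For $a\in L_{|\xi|}$, let $\tau_\xi(a)$ be the sum over $x\in Y$ of the coefficient of $\delta_x$ in $a\delta_x$. The sum is finite, because a monomial of nonzero degree fixes at most one basis vector. Put $\tau_\xi=0$ on the other components.

If $a,b$ are monomials whose degrees add up to $|\xi|$, then $b$ maps the vectors $\delta_x$, $x\in Y$, fixed by $ab$ bijectively onto those fixed by $ba$. So $\tau_\xi(ab)=\tau_\xi(ba)$. Finally, $S_\eta$ fixes only $\delta_{\eta^\infty}$, and $\eta^\infty\in Y$ exactly when $\eta$ is a rotation of $\xi$.
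\end{proof}

\begin{proposition}\label{prop:defect}
There is a constant $N$ such that
\[
L'_n\subset\bigoplus_{|m-n|\le N}L_m\qquad\text{for all }n\in\Z.
\]
\end{proposition}

\begin{proof}
Take $r$ as in Theorem \ref{thm:bc}. Choose $N_0$ such that the finitely many elements $S_\gamma$ with $|\gamma|\le r+|V_B|$, including the $p_v$, lie in $\bigoplus_{|m|\le N_0}L'_m$.

Let $\mu$ be any path for $A$. Let $a$ be the nonzero component of $T_\mu$ of highest degree, or that of lowest degree, in the grading $(L_n)$. Call its degree $d$. Choose a vertex $v$ and a path $\beta$ of length $r$ with $p_vaS_\beta\ne0$. Extend $\beta$ by at least one and at most $|V_B|$ edges to a path $\gamma$ ending at $v$, and put
\[
p=p_vT_\mu S_\gamma.
\]
By Theorem \ref{thm:bc}, $p$ is a linear combination of closed paths at $v$ of positive length. Its component $p_vaS_\gamma$ has degree $\ell=d+|\gamma|$. This component is nonzero, because $p_vaS_\beta$ is a nonzero element of $Pp_{t(\beta)}$. It is the highest or the lowest component of $p$. Let $\eta$ be a path occurring in it with coefficient $\lambda\ne0$.

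Choose distinct return loops $c_1,c_2$ at $v$ such that $c_1$ occurs in the factorization of $\eta$. Put
\[
\omega=c_1c_2^{\,2\ell}c_1,\qquad \xi=\eta^j\omega\quad(j\ge1).
\]
Regarded as a cyclic word in return loops, $\xi$ contains exactly one run of $2\ell$ consecutive copies of $c_2$. So the only rotation of $\xi$ that ends with $\omega$ is $\xi$ itself.

Since $\ell$ is an extreme degree of $p$, the component of $p^jS_\omega$ of degree $|\xi|$ is $(p_vaS_\gamma)^jS_\omega$. All paths occurring in it end with $\omega$, and the coefficient of $\xi$ is $\lambda^j$. Therefore
\[
\tau_\xi(p^jS_\omega)=\lambda^j\ne0.
\]
As $\Phi$ is cyclically graded, $\tau_\xi$ vanishes on $L'_n$ for $n\ne|\xi|$. Hence $p^jS_\omega$ has a nonzero component in $L'_{|\xi|}$.

In the grading $(L'_n)$, all components of $p$ have degree within $2N_0$ of $|\mu|$. It follows that
\[
\bigl|\,j\ell+|\omega|-j|\mu|\,\bigr|\le 2jN_0+N_1,
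\]
where $N_1$ depends on $\omega$ but not on $j$. Dividing by $j$ and letting $j\to\infty$, we get $|\ell-|\mu||\le2N_0$. Thus
\[
|d-|\mu||\le2N_0+r+|V_B|.
\]

So the degrees of the components of $T_\mu$ differ from $|\mu|$ by an amount bounded independently of $\mu$. The same result for $\Phi^\top$ shows that the degrees of the components of $T_\nu^\dagger$ differ from $-|\nu|$ by a bounded amount. This proves the proposition, since $L'_n$ is spanned by the $T_\mu T_\nu^\dagger$ with $|\mu|-|\nu|=n$.
\end{proof}

\begin{theorem}\label{thm:bimodule}
There is a vector space decomposition $L=\bigoplus_{n\in\Z}M_n$ such that
\[
L'_i\,M_n\,L_j\subset M_{i+n+j}\qquad\text{for all }i,n,j\in\Z.
\]
\end{theorem}

\begin{proof}
For $y\in L$, let $I(y)$ be the set of all differences $m-i$ such that, for some $a\in L'_i$, the element $ay$ has a nonzero component in $L_m$. This set is finite by Proposition \ref{prop:defect}. Taking $a=1$ shows that it is nonempty for $y\ne0$. By definition,
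\[
I(y+y')\subset I(y)\cup I(y'),\qquad I(ayb)\subset I(y)+i+j\quad(a\in L'_i,\ b\in L_j).
\]
Let $d$ be the least value of $\max I(y)-\min I(y)$ over all $y\ne0$, and define
\[
M_n=\{y\in L: I(y)\subset[n,n+d]\}.
\]
These are subspaces that satisfy the required inclusions, and they are not all zero. Their sum is thus a nonzero two-sided ideal, so it equals $L$.

If $y\in M_n\cap\sum_{m>n}M_m$, then $I(y)\subset[n+1,n+d]$. The minimality of $d$ forces $y=0$. Hence the sum is direct.
\end{proof}

\begin{corollary}\label{cor:frame}
After a translation of the indices of $(M_n)$, there are finitely many vertices $v_i\in V_B$ and elements $a_i=a_ip_{v_i}\in M_0$, $b_i=p_{v_i}b_i\in L$ such that
\[
\sum_ia_ib_i=1,\qquad b_ia_j=\delta_{i,j}\,p_{v_i},\qquad b_iM_n\subset L_n\quad(n\in\Z).
\]
The vector $\mathbf{m}=\sum_i\mathbf{e}_{v_i}$ satisfies $[\mathbf{m}]=[\one_B]$ in $\BF(B)$.
\end{corollary}

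\begin{proof}
Write $M$ for the right module $L$ with the grading $(M_n)$, and write $1=\sum_iy_i$ with $y_i\in M_{n_i}$. The $y_i$ generate $M$. The identity map $M\to L$ is therefore a finite sum of right module maps $\varphi_l$ with $\varphi_l(M_n)\subset L_{n+l}$.

For homogeneous $y\in M$, comparing degrees in $y=\sum_{i,l}y_i\varphi_l(y)$ gives $y=\sum_iy_i\varphi_{-n_i}(y)$. The map $\varphi_{-n_i}$ is left multiplication by $y_i'=\varphi_{-n_i}(1)$, so $\sum_iy_iy_i'=1$. Take $n\ge\max_i n_i$, and replace each pair $(y_i,y_i')$ by the pairs $(y_iS_\alpha,S_\alpha^*y_i')$ with $|\alpha|=n-n_i$. We may thus assume that all $n_i$ are equal.

Now $\varepsilon=(y_i'y_j)_{i,j}$ is an idempotent matrix over $L_0$. Up to a translation of degrees, $M$ is isomorphic to the graded right module defined by $\varepsilon$. For some $h$, the entries of $\varepsilon$ lie in $\spn\{S_\alpha S_\beta^*:|\alpha|=|\beta|=h\}$, which is a direct sum of matrix algebras over $k$. Over this algebra, $\varepsilon$ is equivalent to a diagonal matrix with entries $S_{\alpha_i}S_{\alpha_i}^*$, $|\alpha_i|=h$. Each $S_{\alpha_i}S_{\alpha_i}^*L$ is isomorphic to $p_{t(\alpha_i)}L$ with degrees translated by $h$.

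After a translation we therefore have $M\cong\bigoplus_ip_{v_i}L$ as graded modules, where $v_i=t(\alpha_i)$. Let $a_i\in M$ correspond to $p_{v_i}$. The $i$th coordinate map is left multiplication by an element $b_i$, and the stated relations follow. Forgetting the grading gives $\sum_i[p_{v_i}]=[1]$ in $K_0(L)\cong\BF(B)$.
\end{proof}

\section{Strong shift equivalence}\label{sec:sse}

The idea of obtaining elementary equivalences from a chain of finite-dimensional algebras, not necessarily semisimple, is due to Bilich and Dor-On \cite{BD}. They use intersections and Jordan--H\"older multiplicities. We use generated subalgebras and projective modules, and follow the class of the unit along the chain.

\begin{proposition}\label{prop:sse}
If there is a cyclically graded isomorphism $L_k(A)\to L_k(B)$, then there is a strong shift equivalence from $A$ to $B$ that preserves the unit class.
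\end{proposition}

\begin{proof}
Take $a_i,b_i,\mathbf{m}$ as in Corollary \ref{cor:frame}, and put
\begin{gather*}
H_n=\spn\{a_iS_\alpha:|\alpha|=n\},\qquad H_n^\dagger=\spn\{S_\alpha^*b_i:|\alpha|=n\},\\
G_n=H_nH_n^\dagger,\qquad F_n=\spn\{T_\mu T_\nu^\dagger:|\mu|=|\nu|=n\}.
\end{gather*}
The nonzero elements $a_iS_\alpha S_\beta^*b_j$ with $|\alpha|=|\beta|=n$ are matrix units. So $G_n$ is a unital subalgebra of $L$, with one matrix block of size $(\mathbf{m}B^n)(v)$ for each vertex $v$ where this number is positive. Similarly, $F_n$ has blocks of sizes $(\one_AA^n)(v)$, $v\in V_A$.

Both sequences of algebras are increasing, and both have union $L'_0$. For $(F_n)$ this is clear. An element of $G_n$ preserves each $M_l$, so it lies in $L'_0$ by Theorem \ref{thm:bimodule}. Conversely, if $y\in L'_0$, then $y=\sum_{i,j}a_i(b_iya_j)b_j$ with $b_iya_j\in L_0$, so $y\in G_n$ for large $n$.

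We have
\[
T_e^\dagger a_i=\sum_ja_j(b_jT_e^\dagger a_i),\qquad b_iT_e=\sum_j(b_iT_ea_j)b_j,
\]
and the elements in parentheses lie in $L_{-1}$ and $L_1$ respectively. By \eqref{eq:long}, we can therefore fix $n$ so large that $F_0\subset G_n$ and
\begin{equation}\label{eq:lower}
T_e^\dagger H_{n+1}\subset H_n,\qquad H_{n+1}^\dagger T_e\subset H_n^\dagger\qquad(e\in E_A).
\end{equation}

Every vertex of $V_B$ indexes a block of $G_n$. Indeed, suppose that $H_np_v\neq0$ and that there is an edge from $v$ to $w$. Then $H_{n+1}p_w\ne0$. Since $\sum_eT_eT_e^\dagger=1$, \eqref{eq:lower} gives $H_np_w\ne0$. The claim follows by irreducibility.

Consider the non-unital algebra homomorphism
\[
\kappa:L'_0\to\Mat_{E_A}(L'_0),\qquad \kappa(y)=(T_e^\dagger yT_f)_{e,f\in E_A}.
\]
It maps $F_{j+1}$ into $\Mat_{E_A}(F_j)$. By \eqref{eq:lower}, it maps $G_n\subset G_{n+1}$ into $\Mat_{E_A}(G_n)$. Choose $J\ge1$ with $G_n\subset F_J$, and let $\mathcal{C}_j$ be the algebra generated by $G_n$ and $F_j$. Then
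\[
G_n=\mathcal{C}_0\subset\mathcal{C}_1\subset\dots\subset\mathcal{C}_J=F_J,\qquad \kappa(\mathcal{C}_j)\subset\Mat_{E_A}(\mathcal{C}_{j-1})\quad(1\le j\le J).
\]

Each $\mathcal{C}_j$ is finite-dimensional. Hence $K_0(\mathcal{C}_j)$ is free on the classes of the indecomposable projective modules, and the class of any idempotent matrix has nonnegative coordinates. Regard its elements as row vectors. We obtain three matrices over $\Zp$:
\begin{itemize}
\item $C_j$, induced by the inclusion $\mathcal{C}_{j-1}\subset\mathcal{C}_j$;
\item $D_j$, induced by $\kappa:\mathcal{C}_j\to\Mat_{E_A}(\mathcal{C}_{j-1})$;
\item $A_j$, induced by $\kappa:\mathcal{C}_j\to\Mat_{E_A}(\mathcal{C}_j)$.
\end{itemize}
By functoriality, $A_{j-1}=C_jD_j$ and $A_j=D_jC_j$.

We claim that $A_0=B$. A minimal idempotent $a_iS_\alpha S_\alpha^*b_i$ in the block of $G_n$ at $v=t(\alpha)$ is the sum of the orthogonal idempotents $f_g=a_iS_{\alpha g}S_{\alpha g}^*b_i$, where $g$ runs over the edges leaving $v$. Write $\kappa(f_g)=YY'$, where $Y$ is the column $(T_e^\dagger a_iS_{\alpha g})_e$ and $Y'$ is the row $(S_{\alpha g}^*b_iT_e)_e$. Their entries lie in $H_n$ and $H_n^\dagger$ respectively, and $Y'Y=p_{t(g)}$.

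Choose a nonzero element $y=a_lS_\beta$ with $|\beta|=n$ and $t(\beta)=t(g)$, and put $y'=S_\beta^*b_l$. The matrices $Yy'$ and $yY'$ have entries in $G_n$. They implement an equivalence between $\kappa(f_g)$ and the minimal idempotent $yy'$ of the block at $t(g)$. Summing over $g$ proves the claim. The same computation, with $T_\mu$ and $T_\mu^\dagger$ in place of $a_iS_\alpha$ and $S_\alpha^*b_i$, gives $A_J=A$.

The inclusions are unital, so
\[
\mathbf{m}B^nC_1\cdots C_J=\one_AA^J.
\]
As $[\mathbf{m}B^n]=[\one_B]$ and $[\one_AA^J]=[\one_A]$, this strong shift equivalence from $B$ to $A$ preserves the unit class. So does its reverse.
\end{proof}

\begin{proposition}[cf.\ \cite{MaDoc}]\label{prop:dyn}
If a strong shift equivalence from $A$ to $B$ preserves the unit class, then $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are strongly continuous orbit equivalent.
\end{proposition}

\begin{proof}
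Let $R$ be any square matrix over $\Zp$, and let $\mathbf{u}\in\Zp^{V_R}$. Attach $\mathbf{u}(v)$ labels to each vertex $v$. Let $X_{R,\mathbf{u}}$ be the space of pairs $(i,x)$, where $x\in X_R$ and $i$ is a label at the initial vertex of $x$. Put $\pi(i,x)=x$.

Call a homeomorphism $h:X_{R,\mathbf{u}}\to X_{R',\mathbf{u}'}$ \emph{strong} if there are a continuous shift-commuting map $\varphi:X_R\to X_{R'}$ and a continuous function $b:X_{R,\mathbf{u}}\to\Zp$ such that
\[
\sigma^{b(y)}(\pi h(y))=\varphi(\pi y),\qquad y\in X_{R,\mathbf{u}},
\]
and if $h^{-1}$ has the same property. Strong homeomorphisms are closed under composition. A strong homeomorphism $h$ from $X_A=X_{A,\one_A}$ to $X_B=X_{B,\one_B}$ satisfies
\[
\sigma_B^{b(\sigma_Ax)}(h(\sigma_Ax))=\sigma_B^{b(x)+1}(h(x)),
\]
and similarly for $h^{-1}$. It is thus a strongly continuous orbit equivalence. We will construct one from two kinds of moves.

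First let $R=CD$ and $R'=DC$. Identify the edges of $R$ with the paths $cd$, and those of $R'$ with the paths $dc$, in the bipartite graph of $C$ and $D$. The pairs $(i,c)$ of a label for $\mathbf{u}$ and a $C$-edge leaving its vertex serve as labels for $\mathbf{u}C$. The map
\[
\bigl(i,(c_1d_1)(c_2d_2)\cdots\bigr)\longmapsto\bigl((i,c_1),(d_1c_2)(d_2c_3)\cdots\bigr)
\]
is a strong homeomorphism $X_{R,\mathbf{u}}\to X_{R',\mathbf{u}C}$, with $b=0$ for the map and $b=1$ for its inverse.

Second, let $0\le\mathbf{w}\le\mathbf{u}$ entrywise, and select $\mathbf{w}(v)$ of the labels at each $v$. Send $(i,x)$ to $((i,x_1),\sigma x)$ if $i$ is selected, and leave it unchanged otherwise. This is a strong homeomorphism $X_{R,\mathbf{u}}\to X_{R,\mathbf{u}+\mathbf{w}(R-I)}$, with $\varphi=\sigma$ for the map and $\varphi=\operatorname{id}$ for its inverse.

Moves of the first kind take $X_A$ to $X_{B,\mathbf{u}}$, where $\mathbf{u}=\one_AC_1\cdots C_J$. Since $B^J=D_J\cdots D_1C_1\cdots C_J$ has no zero column, $\mathbf{u}\ge\one_B$. By hypothesis there are $\mathbf{w},\mathbf{w}'\ge0$ with
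\[
\mathbf{u}+\mathbf{w}(B-I)=\one_B+\mathbf{w}'(B-I).
\]
All entries of $\one_BB^n$ tend to infinity, so we may choose $n$ with $\one_BB^n\ge\mathbf{w},\mathbf{w}'$. Moves of the second kind take $\one_B$ to $\one_BB^n$, and $\mathbf{u}$ to $\mathbf{u}-\one_B+\one_BB^n$. One further move on each side, with $\mathbf{w}'$ and $\mathbf{w}$ respectively, leads to the same vector. Hence there is a strong homeomorphism $X_{B,\mathbf{u}}\to X_B$.
\end{proof}

\section{Outer conjugacy}\label{sec:outer}

The next lemma is the construction in \cite[Proposition 6.3]{MaJOT}, carried out over an arbitrary field.

\begin{lemma}\label{lem:Phih}
A continuous orbit equivalence $h:X_A\to X_B$ induces an isomorphism $\Phi_h:L_k(A)\to L_k(B)$. For $k=\C$, it extends to an isomorphism $\OA\to\OB$ with $\Phi_h(f)=f\circ h^{-1}$ for $f\in\DA$.

If $h$ is a strongly continuous orbit equivalence, then $\Phi_h$ is cyclically graded. In that case, for each $\zeta\in k^\times$ there is an invertible $u\in L_k(B)$ with $\Phi_h\circ\rho_\zeta^A=\Ad(u)\circ\rho^B_\zeta\circ\Phi_h$, and $u$ is unitary when $k=\C$ and $\zeta\in\T$.
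\end{lemma}

\begin{proof}
Let $\Phi_h$ be conjugation by the linear isomorphism $\delta_x\mapsto\delta_{h(x)}$. Characteristic functions of clopen sets act as elements of degree $0$, and $\Phi_h$ carries them to characteristic functions of clopen sets.

Fix $e\in E_A$. By \eqref{eq:coe}, the cylinder set of $e$ has a finite clopen partition with the following property. On each piece $U$, the functions $k_1,l_1$ are constant, and $h(x)$ arises from $h(\sigma_Ax)$ by replacing a fixed prefix $\beta$ of length $k_1$ with a fixed prefix $\alpha$ of length $l_1$. Thus
\[
\Phi_h(S_e)=\sum_US_\alpha S_\beta^*\,\chi_{h(\sigma_AU)},\qquad \Phi_h(S_e^*)=\Phi_h(S_e)^\top.
\]
So $\Phi_h$ maps $L_k(A)$ into $L_k(B)$, and by symmetry onto it. For $k=\C$ it is implemented by a unitary $\ell^2(X_A)\to\ell^2(X_B)$, and therefore extends to the $C^*$-algebras.

Now assume \eqref{eq:scoe}, and let $\chi_i$ be the characteristic function of $h(\{b_1=i\})$. Refine the partition so that $b_1$ and $b_1\circ\sigma_A$ are constant on each piece. Then $\chi_i\Phi_h(S_e)\chi_j\in L_k(B)_{1+i-j}$. Transposing and taking products, we get
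\[
\chi_i\,\Phi_h(L_k(A)_n)\,\chi_j\subset L_k(B)_{n+i-j}.
\]
For $i\ne j$, every element $\chi_iy\chi_j$ is a commutator. Hence $\Phi_h$ is cyclically graded. The element $u=\sum_i\zeta^{-i}\chi_i$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:Phih}, condition (i) implies (ii), (iii), (iv) and (vi).

(ii)$\Rightarrow$(iii). By \cite{MaPac}, the homeomorphism $h$ determined by $\Phi|_{\DA}$ is a continuous orbit equivalence. The automorphism $\theta=\Phi\circ\Phi_h^{-1}$ of $\OB$ fixes $\DB$ pointwise. For $f\in\DB$ we have $S_e^*fS_e\in\DB$ and
\[
f\,\theta(S_e)S_e^*=\theta(S_e)(S_e^*fS_e)S_e^*=\theta(S_e)S_e^*f.
\]
So $\theta(S_e)S_e^*\in\DB$, because $\DB$ is maximal abelian. Thus $\theta(S_e)\in\DB S_e$, and $\theta$ commutes with $\rho^B$. It follows that $\Phi_h$ and the unitary $\theta^{-1}(u)$ satisfy (iii).

(iii)$\Rightarrow$(vi) for the field $\C$ and $\zeta=z$. The automorphism $\Ad(u)=\Phi\rho_z^A\Phi^{-1}(\rho_z^B)^{-1}$ maps $L_\C(B)$ onto itself. By Corollary \ref{cor:normalizer}, $u\in L_\C(B)$.

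(vi)$\Rightarrow$(iv) for the same field. Write $L=L_k(B)$. The space $L/[L,L]$ is graded, and inner automorphisms act trivially on it. For $a\in L_k(A)_n$, the map $\rho^B_\zeta$ therefore multiplies the class of $\Phi(a)$ by $\zeta^n$. The powers of $\zeta$ are distinct, so this class is homogeneous of degree $n$.

Finally, (iv) over any field implies (v) by Proposition \ref{prop:sse}, and (v) implies (i) by Proposition \ref{prop:dyn}.
\end{proof}

\section{Examples}\label{sec:ex}

{\bf 1.} Let $z\in\T$ have finite order $q$. Take $A=[2]$. Let $B$ be the matrix of the graph with vertices $v_0,\dots,v_q$, a cycle $c$ of length $q+1$ based at $v_0$ and passing through all of them, and one further loop $a$ at $v_0$.

Sending the two generators of $L_\C(A)$ to $S_a$ and $S_c$ gives an isomorphism $\psi$ onto the corner $p_{v_0}L_\C(B)p_{v_0}$. It intertwines $\rho_z^A$ and $\rho_z^B$, because $z^{q+1}=z$. Put $\alpha_i=c^ia$ for $0\le i<q$ and $\alpha_q=c^q$. Let $\gamma_i$ be the shortest path from $v_i$ to $v_0$. The element $W=\sum_{i=0}^qS_{\gamma_i}S_{\alpha_i}^*$ satisfies $W^*W=p_{v_0}$ and $WW^*=1$.

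The isomorphism $\Phi(y)=W\psi(y)W^*$ preserves the diagonals. Together with $u=W\rho_z^B(W^*)$, it satisfies conditions (ii) and (iii) of Theorem \ref{thm:main}. However, $\tr A=2$ and $\tr B=1$, so the two-sided shifts are not conjugate. By \cite[Theorem 5.5]{MaJOT}, condition (i) fails. This proves Theorem \ref{thm:sharp}\,(i).

We do not know whether conditions (ii) and (iii) are equivalent to each other when $z$ is a root of unity. For $z=1$, this is the $*$-algebra version of the open question whether isomorphism of Leavitt path algebras preserves the sign of $\det(I-A)$. The present paper does not settle that question.

\medskip

{\bf 2.} Put
\[
A=\begin{bmatrix}1&1&0\\0&0&1\\48&0&0\end{bmatrix},\qquad
C=\begin{bmatrix}1&0&0&0&0&0&0&1&0\\0&0&0&0&0&0&0&0&1\\0&8&8&8&8&8&8&0&0\end{bmatrix}.
\]
Let $D$ be the $9\times3$ matrix whose rows are $\mathbf{e}_1$ (seven times), $\mathbf{e}_2$ and $\mathbf{e}_3$. Then $A=CD$, and we set $B=DC$. Both $A$ and $B$ are primitive, and their two-sided shifts are conjugate. The characteristic polynomial of $A$ is
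\[
f(x)=x^3-x^2-48=(x-4)(x^2+3x+12).
\]
In $\BF(A)$ we have $[\mathbf{e}_2]=[\mathbf{e}_3]=0$, and $[\mathbf{e}_1]$ generates $\BF(A)\cong\Z/48\Z$. Hence
\begin{equation}\label{eq:units}
[\one_A]=[\mathbf{e}_1],\qquad[\one_BD]=7[\mathbf{e}_1].
\end{equation}

\begin{lemma}\label{lem:positive}
The one-sided shifts of $A$ and $B$ are continuously orbit equivalent, and the gauge actions on $\OA$ and $\OB$ are cocycle conjugate.
\end{lemma}

\begin{proof}
By \cite{MM}, continuous orbit equivalence follows from $\det(I-A)=\det(I-B)$ and $(\BF(A),[\one_A])\cong(\BF(B),[\one_B])$. The determinants agree, and the isomorphism exists by \eqref{eq:units}, since $7$ is prime to $48$.

For the second assertion we use the theorem of Bratteli and Kishimoto \cite{BK} in the following form. For primitive matrices, every isomorphism of Krieger's dimension triples is induced by a gauge-equivariant isomorphism $\OA\otimes\mathcal{K}\to\OB\otimes\mathcal{K}$. (The map on $K$-theory can be prescribed because the intertwining argument of Evans and Kishimoto \cite{EK} gives a conjugating automorphism that is trivial on $K_0$.)

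Put $g(x)=x^2-6x+12$. We have
\[
f-(x+5)g=18x-108,\qquad 18g-x(18x-108)=216.
\]
Since $x^2\equiv6(x-2)$ modulo $g$, the ideal $(f,g)$ of $\Z[x]$ contains $x^6$. So $g(A)$ is invertible on the dimension group of $A$. It preserves the order, because $g$ is positive at the Perron eigenvalue $4$. On $\BF(A)$ it acts as multiplication by $g(1)=7$.

By \eqref{eq:units}, the matrix $g(A)C$ thus gives an isomorphism of dimension triples that carries $[\one_A]\in\BF(A)$ to $[\one_B]\in\BF(B)$. Let $\Psi$ be a gauge-equivariant stable isomorphism inducing it, and let $e\in\mathcal{K}$ be a projection of rank one. The invariant projections $\Psi(1\otimes e)$ and $1\otimes e$ have the same class in $K_0(\OB)$. As $\OB$ is simple and purely infinite, there is a partial isometry $W$ with $W^*W=\Psi(1\otimes e)$ and $WW^*=1\otimes e$ \cite{Cu}. Then $\Phi(y)=W\Psi(y\otimes e)W^*$ and $u_z=W(\rho_z^B\otimes\operatorname{id})(W^*)$ form a cocycle conjugacy.
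\end{proof}

To exclude strongly continuous orbit equivalence, we use the sign-gyration invariant in the form given by Kim and Roush \cite{KR}, over the ring $\Z_2$ of $2$-adic integers. Wagoner's complex $RS(\Z_2)$ has the square matrices over $\Z_2$ as vertices and an edge $(U,V)$ from $UV$ to $VU$. For a vertex $R$, let $G_R$ be the direct limit of row vectors under $R$, regarded as a $\Z_2[x,x^{-1}]$-module. The edge $(U,V)$ induces an isomorphism $G_{UV}\to G_{VU}$ by means of $U$. We need three facts.
\begin{itemize}
\item Two matrices with isomorphic modules are joined by a path in $RS(\Z_2)$ \cite[Sections 2 and 4]{KR}.
\item The natural map $\pi_1(RS(\Z_2),R)\to\operatorname{Aut}(G_R)$ is an isomorphism (\cite{Wa}; see \cite[Section 4]{KR}). This fact and the preceding one hold over any principal ideal domain.
\item The element of $\Z/2\Z$ given by
\begin{align*}
\sgc_2(U,V)={}&\sum_{i<j,\ m>l}U_{im}V_{mi}U_{jl}V_{lj}+\sum_{i<j,\ m\ge l}U_{im}V_{mj}U_{jl}V_{li}\\
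&+\sum_{i,m}\frac{U_{im}(U_{im}-1)}2V_{mi}^2
\end{align*}
depends only on the entries modulo $4$, and it vanishes around the triangles of $RS(\Z/4\Z)$ \cite[Lemma 6.1]{KR}. Its sum along a path in $RS(\Z_2)$ is therefore a homotopy invariant.
\end{itemize}

\begin{lemma}\label{lem:mod4}
Every strong shift equivalence from $A$ to itself acts on $\BF(A)\cong\Z/48\Z$ as multiplication by an integer congruent to $1$ modulo $4$.
\end{lemma}

\begin{proof}
Over $\Z_2$ we have $f=(x-\lambda)(x-4)(x-\lambda')$, where $\lambda$ is a unit and $\lambda'=12/\lambda\ne4$. The vector $\mathbf{e}_1$ is cyclic for $A$, so
\[
G_A\cong\Z_2[x,x^{-1}]/(f)\cong\Z_2\oplus\Q_2\oplus\Q_2\cong G_\Delta,\qquad\Delta=\diag(\lambda,4,\lambda').
\]
Thus $A$ and $\Delta$ are joined by a path, and $\operatorname{Aut}(G_\Delta)=\Z_2^\times\times\Q_2^\times\times\Q_2^\times$.

This group is generated by the loops $(U,U^{-1}\Delta)$, where $U=\diag(t,t',t'')$ with $t\in\Z_2^\times$ and $t',t''\in\Z_2^\times\cup\{2\}$. For such a loop the first two sums in $\sgc_2$ vanish, and the last two diagonal entries of $U^{-1}\Delta$ are even. So its invariant is $(t-1)/2$ modulo $2$.

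The map $t\mapsto(t-1)/2$ is a homomorphism $\Z_2^\times\to\Z/2\Z$. Hence every loop at $\Delta$, and so every loop at $A$, has invariant $(t-1)/2$, where $t$ is the scalar by which it acts on the summand $\Z_2$. It acts by the same scalar on
\[
\BF(A)\otimes\Z_2=G_A/(1-x)G_A\cong\Z_2/(1-\lambda)\Z_2\cong\Z/16\Z.
\]

It remains to show that $\sgc_2(U,V)=0$ for each edge of a strong shift equivalence over $\Zp$ starting at $A$. The matrix $R=UV$ satisfies $\tr R=\tr A=1$ and $\tr R^2=\tr A^2=1$. The first equality says that exactly one product $U_{im}V_{mi}$ is nonzero, and that it equals $1$. So the first and third sums vanish. The second sum is nonnegative and at most
\[
\sum_{i<j}R_{ij}R_{ji}=\frac12\Bigl(\tr R^2-\sum_iR_{ii}^2\Bigr)=0.
\]
Therefore $t\equiv1\pmod 4$.
\end{proof}

Suppose that the one-sided shifts of $A$ and $B$ were strongly continuous orbit equivalent. By Theorem \ref{thm:main}, some strong shift equivalence from $A$ to $B$ would preserve the unit class. Appending the pair $(D,C)$ would give a strong shift equivalence from $A$ to itself that acts on $\BF(A)$ as multiplication by $7$, by \eqref{eq:units}. This contradicts Lemma \ref{lem:mod4}. Together with Lemma \ref{lem:positive}, this proves Theorem \ref{thm:sharp}\,(ii).

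\begin{thebibliography}{99}

\bibitem{AAS}
{\sc G. Abrams, P. Ara and M. Siles Molina},
{\it Leavitt path algebras},
Lecture Notes in Math.\ 2191, Springer, London (2017).

\bibitem{AB}
{\sc P. Ara and M. Brustenga},
{\it Module theory over Leavitt path algebras and $K$-theory},
J. Pure Appl.\ Algebra {\bf 214}(2010), pp.\ 1131--1151.

\bibitem{AC}
{\sc P. Ara and G. Corti\~nas},
{\it Tensor products of Leavitt path algebras},
Proc.\ Amer.\ Math.\ Soc.\ {\bf 141}(2013), pp.\ 2629--2639.

\bibitem{AMP}
{\sc P. Ara, M. A. Moreno and E. Pardo},
{\it Nonstable $K$-theory for graph algebras},
Algebr.\ Represent.\ Theory {\bf 10}(2007), pp.\ 157--178.

\bibitem{BD}
{\sc B. Bilich and A. Dor-On},
{\it Graded classification of Leavitt path algebras in terms of strong shift equivalence},
preprint, arXiv:2609.11834.

\bibitem{BK}
{\sc O. Bratteli and A. Kishimoto},
{\it Trace scaling automorphisms of certain stable AF algebras II},
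Q. J. Math.\ {\bf 51}(2000), pp.\ 131--154.

\bibitem{CR1}
{\sc T. M. Carlsen and J. Rout},
{\it Diagonal-preserving gauge-invariant isomorphisms of graph $C^*$-algebras},
J. Funct.\ Anal.\ {\bf 273}(2017), pp.\ 2981--2993.

\bibitem{CR2}
{\sc T. M. Carlsen and J. Rout},
{\it Diagonal-preserving graded isomorphisms of Steinberg algebras},
Commun.\ Contemp.\ Math.\ {\bf 20}(2018), 1750064.

\bibitem{Ch}
{\sc X.-W. Chen},
{\it Irreducible representations of Leavitt path algebras},
Forum Math.\ {\bf 27}(2015), pp.\ 549--574.

\bibitem{Co}
{\sc D. Cooper},
{\it Automorphisms of free groups have finitely generated fixed point sets},
J. Algebra {\bf 111}(1987), pp.\ 453--456.

\bibitem{Cu}
{\sc J. Cuntz},
{\it $K$-theory for certain $C^*$-algebras},
Ann.\ of Math.\ {\bf 113}(1981), pp.\ 181--197.

\bibitem{CK}
{\sc J. Cuntz and W. Krieger},
{\it A class of $C^*$-algebras and topological Markov chains},
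Invent.\ Math.\ {\bf 56}(1980), pp.\ 251--268.

\bibitem{EK}
{\sc D. E. Evans and A. Kishimoto},
{\it Trace scaling automorphisms of certain stable AF algebras},
Hokkaido Math.\ J. {\bf 26}(1997), pp.\ 211--224.

\bibitem{KR}
{\sc K. H. Kim and F. W. Roush},
{\it The Williams conjecture is false for irreducible subshifts},
Ann.\ of Math.\ {\bf 149}(1999), pp.\ 545--558.

\bibitem{Le}
{\sc J. Lewin},
{\it Free modules over free algebras and free group algebras: the Schreier technique},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 145}(1969), pp.\ 455--465.

\bibitem{Li}
{\sc A. N. Liv\v{s}ic},
{\it Homology properties of $Y$-systems},
Math.\ Notes {\bf 10}(1971), pp.\ 758--763.

\bibitem{MaPac}
{\sc K. Matsumoto},
{\it Orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras},
Pacific J. Math.\ {\bf 246}(2010), pp.\ 199--225.

\bibitem{MaJOT}
{\sc K. Matsumoto},
{\it Strongly continuous orbit equivalence of one-sided topological Markov shifts},
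J. Operator Theory {\bf 74}(2015), pp.\ 457--483; arXiv:1408.4501.

\bibitem{MaMZ}
{\sc K. Matsumoto},
{\it Continuous orbit equivalence, flow equivalence of Markov shifts and circle actions on Cuntz--Krieger algebras},
Math.\ Z. {\bf 285}(2017), pp.\ 121--141.

\bibitem{MaDoc}
{\sc K. Matsumoto},
{\it Topological conjugacy of topological Markov shifts and Cuntz--Krieger algebras},
Doc.\ Math.\ {\bf 22}(2017), pp.\ 873--915.

\bibitem{MM}
{\sc K. Matsumoto and H. Matui},
{\it Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras},
Kyoto J. Math.\ {\bf 54}(2014), pp.\ 863--878.

\bibitem{Wa}
{\sc J. B. Wagoner},
{\it Higher-dimensional shift equivalence and strong shift equivalence are the same over the integers},
Proc.\ Amer.\ Math.\ Soc.\ {\bf 109}(1990), pp.\ 527--536.

\end{thebibliography}
\end{document}
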